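\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[round]{natbib}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{propo}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\imp}{\mathrm{imp}}
\newcommand{\Tr}{\mathrm{Tr}}

\title{Masking the parameter simplifies the analysis\\ of SGD on zero-imputed data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A cheap way to train a linear predictor on incomplete data is to replace missing entries by zero and run one pass of averaged stochastic gradient descent (SGD). Ayme, Boyer, Dieuleveut and Scornet (2023) proved that, when entries are missing completely at random (MCAR), the excess risk of this method is at most the imputation bias plus terms of order $1/\sqrt n$. We give a simpler proof of their theorem, which fits on one page and quotes no earlier result. We move the mask from the input to the parameter, so that the moment assumption on the complete data applies as it stands. A telescoping sum then concludes. The bound has explicit constants and holds for every sample size, every starting point and a range of learning rates. We also show that, without MCAR, the theorem survives for SGD started at zero but fails for general starting points.
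\end{abstract}

\section{Introduction}

Incomplete inputs are common in supervised learning, both in training and at prediction time. Practitioners often fill the gaps with a constant and carry on as if the data were complete. In this paper, we look for a short explanation of why this works for linear predictors.

\paragraph{Prediction after imputation}
Imputing and then regressing is consistent when the regressor is flexible enough \citep{josse2019,lemorvan2021}, whereas a linear regressor retains a bias. For MCAR data, \citet{ayme2023} compared this bias to that of ridge regression and showed that it is small when many inputs are correlated. Their main result (Theorem~4.1 there) bounds the risk of averaged SGD on zero-imputed data. Related bounds for random features models appear in \citet{ayme2024}. Another line of work corrects the gradients in order to estimate the complete-data parameter \citep{sportisse2020,genans2026}, which is a different goal.

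The proof of \citet{ayme2023} treats the imputed data as a new least-squares problem. It quotes a lemma on linear stochastic recursions \citep[see][]{bach2013}, and has to check the hypotheses of that lemma for the new problem. To do so, it proves that Hadamard products preserve the semidefinite order, uses this to transfer a fourth-moment matrix inequality to the imputed inputs, and separately estimates the gradient noise at the imputed optimum.

\paragraph{SGD with masked parameters}
Our argument combines two known ideas. The first is that masking the input of a linear model amounts to masking its weights, as in the study of dropout \citep{wager2013,srivastava2014}. The second is to bound the squared gradient by the current loss and to telescope the squared distance to a minimizer \citep{cesabianchi1996,srebro2010}; the same telescoping underlies the recursion lemma mentioned above. The closest combination of the two that we know is due to \citet{demidovich2023}. For a smooth function evaluated at a randomly sketched parameter, they bound the second moment of the gradient by the gap between the sketched objective and the infimum of the original one. Lemma~\ref{lem:key} below is a counterpart of their inequality for least squares with sampled, possibly unbounded, data.

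\paragraph{Contributions}
We prove the main theorem of \citet{ayme2023} under the same assumptions, for the same estimator and learning rate (Theorem~\ref{thm:main}). A single substitution, $w=P\odot\theta$, replaces the Hadamard lemma, the fourth-moment transfer and the noise estimate. The recursion lemma is not needed either, since what remains is a scalar inequality to be summed. The whole proof consists of identity~\eqref{eq:swap} and Appendices~\ref{app:key} and~\ref{app:main}.

The rest of the paper is complementary. Section~\ref{sec:bias} recalls the link with ridge regression, from which we recover the high-dimensional bound of \citet{ayme2023} with one term fewer (Proposition~\ref{prop:ho}). Section~\ref{sec:mnar} examines the role of the MCAR assumption. Proofs are gathered in the Appendix.

\section{Setting and motivation}\label{sec:setting}

\paragraph{Missing values}
Let $X=(X^{(1)},\dots,X^{(d)})\in\R^d$ and $Y\in\R$ be square integrable, with $\Sigma:=\E[XX^\top]\neq0$. A random mask $P\in\{0,1\}^d$ indicates which coordinates of $X$ are observed, and the zero-imputed input is $X_\imp:=P\odot X$, where $\odot$ is the entrywise product. The data $(X_t,Y_t,P_t)_{t\ge1}$ are i.i.d.\ copies of $(X,Y,P)$. We write $\|\cdot\|$ for the Euclidean norm and $\|v\|_A^2:=v^\top Av$. As in \citet{ayme2023}, the standing assumption is the following \citep{rubin1976}.

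\begin{assumption}[MCAR]\label{ass:mcar}
The mask $P$ is independent of $(X,Y)$.
\end{assumption}

The coordinates of $P$ may have any joint law. When they are moreover independent Bernoulli variables with a common mean $\rho>0$, the mask is called \emph{Ho-MCAR}.

\paragraph{Risks and imputation bias}
For the class $\F$ of linear predictors, the complete and imputed risks are
\[
R(\theta):=\E[(Y-X^\top\theta)^2],\qquad R_\imp(\theta):=\E[(Y-X_\imp^\top\theta)^2].
\]
Let $\theta^\star$ and $\theta^\star_\imp$ be any minimizers of $R$ and $R_\imp$, and set
\[
R^\star(\F):=R(\theta^\star),\qquad B_\imp(\F):=R_\imp(\theta^\star_\imp)-R^\star(\F).
\]
The latter is the \emph{imputation bias}. The residual $\epsilon:=Y-X^\top\theta^\star$ satisfies $\E[\epsilon X]=0$, hence
\begin{equation}\label{eq:pyth}
R(w)-R^\star(\F)=\|w-\theta^\star\|_\Sigma^2\qquad\text{for all }w\in\R^d.
\end{equation}

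\paragraph{Moving the mask}
Since $X_\imp^\top\theta=X^\top(P\odot\theta)$, conditioning on $P$ under Assumption~\ref{ass:mcar} gives
\begin{equation}\label{eq:swap}
R_\imp(\theta)=\E\big[R(P\odot\theta)\big].
\end{equation}
The imputed risk is thus an average of complete risks. In particular,
\begin{equation}\label{eq:range}
0\le B_\imp(\F)\le R_\imp(0)-R^\star(\F)=\|\theta^\star\|_\Sigma^2.
\end{equation}
More generally, any bound that holds for all $w$ and is affine in $R(w)$ can be averaged over $w=P\odot\theta$ to give a bound in terms of $R_\imp(\theta)$. We will apply this to the size of the stochastic gradient.

\section{Imputation bias and ridge bias}\label{sec:bias}

This section restates results of \citet[Section~3 and Lemma~4.2]{ayme2023}. They serve to interpret Theorem~\ref{thm:main} and play no part in its proof.

\begin{assumption}\label{ass:second}
For some $0\le\ell\le L$, one has $\ell^2\le\E[(X^{(j)})^2]\le L^2$ for all $j$.
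\end{assumption}

Let $H:=\mathrm{diag}(\E P)$, let $V$ be the covariance matrix of $P$, and define the ridge bias
\[
B_{\mathrm{ridge},\lambda}(\F):=\inf_{w\in\R^d}\big\{R(w)+\lambda\|w\|^2\big\}-R^\star(\F).
\]

\begin{propo}\label{prop:ridge}
Under Assumptions~\ref{ass:mcar} and~\ref{ass:second},
\begin{equation}\label{eq:norm}
\ell^2\lambda_{\min}(V)\,\|\theta^\star_\imp\|^2\le B_\imp(\F).
\end{equation}
If $H$ is invertible and $C:=H^{-1}VH^{-1}$, then also
\begin{equation}\label{eq:sandwich}
B_{\mathrm{ridge},\,\ell^2\lambda_{\min}(C)}(\F)\le B_\imp(\F)\le B_{\mathrm{ridge},\,L^2\lambda_{\max}(C)}(\F).
\end{equation}
\end{propo}

For a Ho-MCAR mask, $V=\rho(1-\rho)I$ and $C=\frac{1-\rho}{\rho}I$, so that \eqref{eq:sandwich} is Theorem~3.2 of \citet{ayme2023}.

\section{Averaged SGD on zero-imputed inputs}\label{sec:sgd}

\subsection{Algorithm}

From a deterministic $\theta_0\in\R^d$ and with a learning rate $\gamma>0$, compute
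\begin{equation}\label{eq:sgd}
\theta_t=\theta_{t-1}+\gamma\big(Y_t-X_{\imp,t}^\top\theta_{t-1}\big)X_{\imp,t},
\qquad
\bar\theta_n=\frac1{n+1}\sum_{t=1}^n\theta_t,
\end{equation}
where $X_{\imp,t}=P_t\odot X_t$. We keep the normalization of \citet{ayme2023}, under which $\bar\theta_n$ is the mean of $0,\theta_1,\dots,\theta_n$. For $\theta_0=0$, it is the usual Polyak--Ruppert average \citep{polyak1992}.

\subsection{Generalization bound}

The moment condition below is Assumption~4 of \citet{ayme2023}, except that we allow $\sigma=0$. It involves only the complete data.

\begin{assumption}\label{ass:fourth}
For some $\kappa>0$ and $\sigma\ge0$, with $K:=\kappa\Tr(\Sigma)$,
\[
\E\big[XX^\top\|X\|^2\big]\preceq K\Sigma
\qquad\text{and}\qquad
\E\big[\epsilon^2\|X\|^2\big]\le K\sigma^2.
\]
\end{assumption}

\begin{theorem}\label{thm:main}
Let Assumptions~\ref{ass:mcar} and~\ref{ass:fourth} hold. For all $n\ge1$, $\theta_0\in\R^d$ and $0<\gamma\le1/K$,
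\begin{equation}\label{eq:general}
\begin{aligned}
\E\big[R_\imp(\bar\theta_n)\big]-R^\star(\F)\le{}&\frac{2\|\theta^\star_\imp-\theta_0\|^2}{\gamma(n+1)}+6\gamma K\sigma^2\\
&+(1+3\gamma K)B_\imp(\F)+\frac{\|\theta^\star\|_\Sigma^2}{n+1}\,\mathbf 1_{\theta_0\ne0}.
\end{aligned}
\end{equation}
In particular, for $\gamma=1/(\kappa\Tr(\Sigma)\sqrt n)$,
\begin{equation}\label{eq:main}
\E\big[R_\imp(\bar\theta_n)\big]-R^\star(\F)\le\frac{2\kappa\Tr(\Sigma)}{\sqrt n}\|\theta^\star_\imp-\theta_0\|^2+\frac{6\sigma^2+4\|\theta^\star\|_\Sigma^2}{\sqrt n}+B_\imp(\F).
\end{equation}
\end{theorem}

Inequality~\eqref{eq:main} is Theorem~4.1 of \citet{ayme2023}, with explicit constants. No covariance matrix has to be invertible, and the stated learning rate is covered for every $n\geq 1$ (the original proof is run with half that rate). The last term of \eqref{eq:general} is due only to the normalization of $\bar\theta_n$: it disappears if one averages $\theta_0,\dots,\theta_n$ instead.

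The theorem rests on one estimate for the update direction $g(\theta):=(Y-X_\imp^\top\theta)X_\imp$.

\begin{lemma}\label{lem:key}
Under Assumptions~\ref{ass:mcar} and~\ref{ass:fourth}, for all $\theta\in\R^d$,
\[
\E\|g(\theta)\|^2\le 3K\sigma^2+\tfrac32K\big(R_\imp(\theta)-R^\star(\F)\big).
\]
\end{lemma}

For complete data, this follows at once from Assumption~\ref{ass:fourth}. The bound is affine in the risk, so \eqref{eq:swap} carries it over to imputed data. It says that the size of the update is controlled by the very excess risk we want to bound. Because $\frac32<2$, this contribution is absorbed by the progress made at each step as soon as $\gamma K\le1$.

\subsection{High-dimensional consequences}

Starting from zero, the initial distance is controlled by \eqref{eq:norm}.

\begin{propo}\label{prop:ho}
Suppose that the mask is Ho-MCAR with $\rho<1$, and that Assumptions~\ref{ass:second} and~\ref{ass:fourth} hold with $\ell>0$. For $\theta_0=0$ and $\gamma=\eta/(\kappa dL^2)$ with $0<\eta\le1$,
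\[
\E\big[R_\imp(\bar\theta_n)\big]-R^\star(\F)\le\Big(4+\frac{L^2}{\ell^2}\,\frac{2\kappa d}{\rho(1-\rho)\,\eta n}\Big)B_\imp(\F)+6\eta\sigma^2.
\]
\end{propo}

Taking $\eta=1/\sqrt n$ gives Proposition~4.3 of \citet{ayme2023}, without its term $\|\theta^\star\|_\Sigma^2/\sqrt n$.

\begin{example}[Low-rank inputs]\label{ex:lowrank}
Suppose in addition that $\ell=L=1$ and that $\Sigma$ has $r$ nonzero eigenvalues, all equal to $d/r$. Then
\[
\E\big[R_\imp(\bar\theta_n)\big]-R^\star(\F)\le\Big(\frac{4(1-\rho)}{\rho d}+\frac{2\kappa}{\rho^2\eta n}\Big)r\|\theta^\star\|_\Sigma^2+6\eta\sigma^2.
\]
With $\eta=1/\sqrt n$, the term in $1/d$ is negligible for $d\gg\sqrt n$, which is the regime identified by \citet{ayme2023}. If the complete model is noiseless ($\sigma=0$), the choice $\eta=1$ gives the faster rate $r/d+r/n$.
\end{example}

\subsection{Role of the MCAR assumption}\label{sec:mnar}

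In \citet{ayme2023}, MCAR is assumed in the setting and used in the proof, but it is not repeated in the statement of Theorem~4.1. The next result shows that it has to be read into that statement for general $\theta_0$, although not for $\theta_0=0$.

\begin{propo}\label{prop:mnar}
Let $P$ depend arbitrarily on $(X,Y)$, and let $\gamma=1/(K\sqrt n)$.
\begin{enumerate}
\item[(i)] Under Assumption~\ref{ass:fourth}, if $\theta_0=0$, then
\[
\E\big[R_\imp(\bar\theta_n)\big]-R^\star(\F)\le\frac{5e^4}{\sqrt n}\Big(K\|\theta^\star_\imp\|^2+\sigma^2+\|\theta^\star\|_\Sigma^2\Big)+B_\imp(\F).
\]
\item[(ii)] Fix $n\ge1$ and $d=2$. Among distributions satisfying Assumption~\ref{ass:fourth} with $K=16$ and $\sigma=1$, and such that $\|\theta^\star\|_\Sigma\le1$ and $|B_\imp(\F)|\le1$, the excess risk of $\bar\theta_n$ started at $\theta_0=\theta^\star_\imp$ is unbounded. Hence \eqref{eq:main} fails, whatever its constants.
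\end{enumerate}
\end{propo}

\section{Discussion and conclusion}

Once the mask is placed on the parameter, SGD on zero-imputed MCAR data can be analyzed in the same way as SGD on complete data. The fourth moments of the imputed inputs never have to be compared with their covariance, and the imputation bias simply joins $\sigma^2$ as a source of gradient noise.

The argument does not improve the rate $1/\sqrt n$ when $\sigma>0$. Beyond MCAR, Proposition~\ref{prop:mnar}(i) reduces the problem to bounding $B_\imp(\F)$ and $\|\theta^\star_\imp\|$, which requires information on the missingness mechanism.

\newpage
\appendix

\section{Proof of the main result}

Throughout the Appendix, we abbreviate
\[
u:=\theta^\star_\imp,\qquad B:=B_\imp(\F),\qquad D(\theta):=R_\imp(\theta)-R_\imp(u),\qquad m_t:=\E\|\theta_t-u\|^2.
\]
The function $D$ is convex and nonnegative, and $R_\imp(\theta)-R^\star(\F)=D(\theta)+B$.

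\subsection{Proof of Lemma~\ref{lem:key}}\label{app:key}

Fix $w\in\R^d$ and write $Y-X^\top w=\epsilon+X^\top(\theta^\star-w)$. We have $(a+b)^2\le3a^2+\frac32b^2$, the difference being $\frac12(2a-b)^2$. Assumption~\ref{ass:fourth} and \eqref{eq:pyth} therefore give
\[
\E\big[(Y-X^\top w)^2\|X\|^2\big]\le3K\sigma^2+\tfrac32K\big(R(w)-R^\star(\F)\big).
\]
As $P$ is independent of $(X,Y)$, we may take $w=P\odot\theta$ and average over $P$. On the right, $R(w)$ becomes $R_\imp(\theta)$ by \eqref{eq:swap}. The left side becomes $\E[(Y-X_\imp^\top\theta)^2\|X\|^2]$, which is at least $\E\|g(\theta)\|^2$ because $\|X_\imp\|\le\|X\|$. \qed

\subsection{Proof of Theorem~\ref{thm:main}}\label{app:main}

Fix $\theta$. Since $u$ minimizes $R_\imp$, the residual $Y-X_\imp^\top u$ is orthogonal to $X_\imp$ in $L^2$. Hence $\E[g(\theta)]^\top(u-\theta)$ and $D(\theta)$ both equal $\E[(X_\imp^\top(u-\theta))^2]$, and expanding the square gives
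\begin{equation}\label{eq:step}
\E\|\theta+\gamma g(\theta)-u\|^2=\|\theta-u\|^2-2\gamma D(\theta)+\gamma^2\,\E\|g(\theta)\|^2.
\end{equation}
By Lemma~\ref{lem:key} and $\gamma K\le1$, the last term is at most $\frac32\gamma D(\theta)+\gamma^2K(3\sigma^2+\frac32B)$. Observation $t+1$ is independent of $\theta_t$, so we may apply this conditionally on $\theta_t$:
\[
m_{t+1}+\tfrac\gamma2\,\E D(\theta_t)\le m_t+\gamma^2K\big(3\sigma^2+\tfrac32B\big).
\]
By induction, all these quantities are finite. Sum over $t=0,\dots,n$ and drop $m_{n+1}\ge0$ (observation $n+1$ serves only in the analysis):
\begin{equation}\label{eq:sum}
\frac1{n+1}\sum_{t=0}^n\E D(\theta_t)\le\frac{2\|\theta_0-u\|^2}{\gamma(n+1)}+\gamma K(6\sigma^2+3B).
\end{equation}
Finally, $\bar\theta_n$ is the mean of $0,\theta_1,\dots,\theta_n$. By convexity, $\E D(\bar\theta_n)$ is at most the left side of \eqref{eq:sum} plus $(D(0)-D(\theta_0))/(n+1)$. This extra term vanishes if $\theta_0=0$, and it is always at most $\|\theta^\star\|_\Sigma^2/(n+1)$ by \eqref{eq:range}. Adding $B$ proves \eqref{eq:general}.

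For \eqref{eq:main}, substitute $\gamma K=1/\sqrt n$, and use $B\le\|\theta^\star\|_\Sigma^2$ in the term $3B/\sqrt n$. \qed

\section{Proofs of the complementary results}

\subsection{Proof of Proposition~\ref{prop:ridge}}

Given $(X,Y)$, the prediction $X_\imp^\top\theta=P^\top(X\odot\theta)$ has mean $X^\top H\theta$ and variance $\|X\odot\theta\|_V^2$. Thus
\[
R_\imp(\theta)=R(H\theta)+\E\|X\odot\theta\|_V^2.
\]
By Assumption~\ref{ass:second}, $\ell^2\|w\|^2\le\E\|X\odot w\|^2\le L^2\|w\|^2$ for all $w$. Taking $\theta=u$ and using $R(Hu)\ge R^\star(\F)$ gives \eqref{eq:norm}. If $H$ is invertible, set $w=H\theta$. The second term is then $\E\|X\odot w\|_C^2$, which lies between $\ell^2\lambda_{\min}(C)\|w\|^2$ and $L^2\lambda_{\max}(C)\|w\|^2$. Minimizing over $w$ gives \eqref{eq:sandwich}. \qed

\subsection{Proof of Proposition~\ref{prop:ho} and details on Example~\ref{ex:lowrank}}

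Since $\Tr(\Sigma)\le dL^2$, we have $\gamma K\le\eta\le1$. By \eqref{eq:norm}, $\|u\|^2\le B/(\ell^2\rho(1-\rho))$. Inserting both bounds in \eqref{eq:general} proves the proposition.

In the example, let $w$ be the projection of $\theta^\star$ on the range of $\Sigma$. Then $R(w)=R^\star(\F)$ and $\|w\|^2=\frac rd\|\theta^\star\|_\Sigma^2$. Hence \eqref{eq:sandwich} gives $B\le\frac{1-\rho}{\rho}\frac rd\|\theta^\star\|_\Sigma^2$, and the proposition yields the stated bound. \qed

\subsection{Proof of Proposition~\ref{prop:mnar}}

\paragraph{Part (i)}
Identity \eqref{eq:step} does not use Assumption~\ref{ass:mcar}. Taking traces in Assumption~\ref{ass:fourth} gives $\Tr(\Sigma)^2\le\E\|X\|^4\le K\Tr(\Sigma)$, hence $\E\|X\|^4\le K^2$. Let $v:=\sigma^2+\|\theta^\star\|_\Sigma^2$. From the decomposition
\[
Y-X_\imp^\top\theta=\epsilon+X^\top\theta^\star-X_\imp^\top u-X_\imp^\top(\theta-u)
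\]
and $\|X_\imp\|\le\|X\|$, we obtain
\[
\E\|g(\theta)\|^2\le4\big(Kv+K^2\|u\|^2+K^2\|\theta-u\|^2\big).
\]
Set $a_t:=m_t+\|u\|^2+v/K$. As $\gamma^2K^2=1/n$, identity \eqref{eq:step} yields
\[
a_{t+1}+2\gamma\,\E D(\theta_t)\le(1+4/n)\,a_t.
\]
By induction, $2\gamma\sum_{t=0}^n\E D(\theta_t)\le(1+4/n)^{n+1}a_0\le5e^4a_0$. For $\theta_0=0$, we have $a_0=2\|u\|^2+v/K$, and $\bar\theta_n$ is the mean of $\theta_0,\dots,\theta_n$. Convexity gives $\E D(\bar\theta_n)\le5e^4(K\|u\|^2+v)/\sqrt n$, and it remains to add $B$.

\paragraph{Part (ii)}
Let $0<\delta\le\frac12$, let $Y=1$, and let $S$ be a uniform random sign. Independently of $S$, draw one of three cases:
\begin{center}
\begin{tabular}{lccc}
\toprule
Probability & $\frac12-\delta^2$ & $\frac12$ & $\delta^2$\\
\midrule
$X$ & $(S,1)$ & $(S,\delta)$ & $(S/\sqrt\delta,1)$\\
$P$ & $(1,0)$ & $(1,1)$ & $(1,1)$\\
\bottomrule
\end{tabular}
\end{center}
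Then $\Sigma=\mathrm{diag}\big(1+\delta-\delta^2,\frac{1+\delta^2}2\big)\succeq\frac12I$ and $\E\|X\|^4\le4+(1+\delta)^2\le8$, so that $\E[XX^\top\|X\|^2]\preceq8I\preceq16\Sigma$. Moreover $\theta^\star=\big(0,\frac{1+\delta}{1+\delta^2}\big)$, whence $|\epsilon|\le1$ and $\E[\epsilon^2\|X\|^2]\le\Tr(\Sigma)\le16$. Assumption~\ref{ass:fourth} therefore holds with $K=16$ and $\sigma=1$. Since $\E Y^2=1$, we also have $\|\theta^\star\|_\Sigma\le1$ and $|B|\le1$.

For the imputed problem,
\[
\Sigma_\imp:=\E[X_\imp X_\imp^\top]=\mathrm{diag}\big(1+\delta-\delta^2,\tfrac32\delta^2\big),\qquad u=\Big(0,\frac{1+2\delta}{3\delta}\Big).
\]
In particular, $D(\theta)=\|\theta-u\|_{\Sigma_\imp}^2\ge(\theta^{(1)})^2$ and $u^{(2)}-1\ge1/(6\delta)$.

Start from $\theta_0=u$. As $\E g(\theta)=\Sigma_\imp(u-\theta)$ for each fixed $\theta$, we have $\E\theta_t=u$ for all $t$. By \eqref{eq:sgd},
\[
\bar\theta_n^{(1)}=Z+\frac{\gamma}{n+1}\,X_n^{(1)}\big(1-X_{\imp,n}^{(2)}\theta_{n-1}^{(2)}\big),
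\]
where $Z$ does not depend on the sign $S_n$ of the last observation, while the second term is odd in $S_n$. The two terms are thus orthogonal in $L^2$. Keeping only the third case for observation $n$ and applying Jensen's inequality, we get
\[
\E D(\bar\theta_n)\ge\frac{\gamma^2\delta}{(n+1)^2}\,\E\big[(1-\theta_{n-1}^{(2)})^2\big]\ge\frac{\gamma^2\delta}{(n+1)^2}\big(1-u^{(2)}\big)^2\ge\frac{\gamma^2}{36\,\delta\,(n+1)^2}.
\]
The learning rate $\gamma=1/(16\sqrt n)$ does not depend on $\delta$, so the excess risk $\E D(\bar\theta_n)+B$ tends to infinity as $\delta\to0$. \qed

\end{document}
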